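# The leafwise ∂̄-equation on foliations with closed Stein leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Yao gave a complex foliation with closed Stein leaves and a smooth closed $(0,1)$-form that has no $L^r_{\rm loc}$ primitive. We determine exactly when smooth solvability fails. For every complex foliation with closed Stein leaves, the leafwise Dolbeault cohomology vanishes in all degrees $\ge2$, and $H^{0,1}$ vanishes if and only if the leafwise hulls of compact sets are relatively compact. When this condition fails for a family of Stein manifolds, a generic closed $(0,1)$-form has neither a distribution primitive nor a log-integrable one. We construct a smoothly trivial holomorphic family of copies of $\mathbb C^n$ for which this happens over every nonempty open set of parameters. The main analytic tool is a smooth Andreotti–Grauert theorem for arbitrary complex foliations, which solves the problem posed by Ji and Yao.

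## 1. Introduction

Let $(M,\mathcal F)$ be a smooth complex foliation, with adapted charts $(z,t)\in\mathbb C^n\times\mathbb R^d$, $n\ge1$. Manifolds are Hausdorff and second countable. The operators $\partial,\bar\partial$ and the Levi form $\mathcal L$ are taken along the leaves, while "smooth" means $C^\infty$ in all variables. We write $H^{p,s}_{\mathcal F}(M)$ for the cohomology of smooth leafwise forms.

A smooth real function is *$q$-convex* if its Levi form has at least $n-q+1$ positive eigenvalues at each point. Thus $1$-convex means strictly plurisubharmonic (psh) along the leaves. An open set is *$q$-complete* if it has a $q$-convex exhaustion $\varphi$. Each sublevel set $\{\varphi<c\}$ is then $q$-complete, with exhaustion $1/(c-\varphi)$.

If the leaves are closed and Stein, the *hull* of a compact set $K\subset M$ is
$$\widehat K=\bigcup_{X\text{ a leaf}}\widehat{(K\cap X)}_{\mathcal O(X)},$$
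where the hull of the empty set is empty. We call $M$ *tame* if every such hull is relatively compact in $M$. For a family of Stein structures on a fixed manifold, this is the notion introduced by Forstnerič and Sigurðardóttir [FS, §5].

### Previous results

El Kacimi Alaoui [EK, Questions 2.10.4–2.10.6] asked whether $H^{0,s}_{\mathcal F}(M)=0$ for $s\ge1$ when the leaves are closed and Stein. He asked this in general, for complete Riemannian foliations, and for differentiable products. The best results known to us are the following.

* Ji and Yao [JY1, Theorem 1] answered all three questions negatively for $s=1$. On the nontame family of copies of $\mathbb C^2$ from [FS], they found one smooth closed $(0,1)$-form with no $L^r_{\rm loc}$ primitive for any $r>0$. The obstruction sits at a single parameter value.
* For tame families, [FS, Theorem 8.1] gives solutions that are continuous in the parameter. The same paper characterizes tameness by continuous families of strictly psh exhaustions, and by the extension of holomorphic functions from a fibre [FS, Theorem 5.5, Corollary 6.4].
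* Smooth solvability is known in special settings. These include suitable families of domains in $\mathbb C^n$ [AG, GK], families of open Riemann surfaces [F], and real-analytic strongly $1$-complete foliations of codimension one ([GT]; see [MT, Theorem 4.1]).
* On $q$-complete foliations, Ji and Yao [JY2] proved $L^2_{\rm loc}$ solvability in degrees $\ge q$. They ask for smooth solvability in [JY1, Problem 1].

### New results

Our first theorem answers El Kacimi Alaoui's questions in every degree, with no assumption on the codimension, the holonomy or the leaf space.

**Theorem A.** *Suppose that all leaves of $(M,\mathcal F)$ are closed and Stein.*

1. *$H^{p,s}_{\mathcal F}(M)=0$ for all $p$ and all $s\ge2$. The exact $(p,1)$-forms are dense in the closed ones.*
2. *The following are equivalent:*
   * (i) *$H^{0,1}_{\mathcal F}(M)=0$;*
   * (ii) *$\widehat K$ is closed for every compact $K\subset M$;*
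   * (iii) *$M$ is tame;*
   * (iv) *$M$ is $1$-complete.*

   *If they hold, then $H^{p,1}_{\mathcal F}(M)=0$ for all $p$. If they fail, then $H^{0,1}_{\mathcal F}(M)$ has uncountable dimension.*

Suppose now that the leaves are the fibres of a submersion $\pi:M\to T$. A *log-integrable solution* of $\bar\partial u=f$ is a measurable function $u$ with $\log(1+|u|)\in L^1_{\rm loc}$ that is locally integrable and solves the equation on almost every fibre. This class contains the $L^r_{\rm loc}$ solutions of [JY1] for all $0<r\le\infty$.

**Theorem B.** *Suppose that the leaves are Stein and are the fibres of a submersion $\pi:M\to T$. In the Fréchet space of smooth closed $(0,1)$-forms on $M$ there is a residual set $\mathcal R$ with the following property. For every $f\in\mathcal R$ and every open $V\subset T$:*

* *if $\pi^{-1}(V)$ is tame, then $\bar\partial u=f$ has a smooth solution on $\pi^{-1}(V)$;*
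* *otherwise it has no distribution solution and no log-integrable solution on $\pi^{-1}(V)$.*

So the conclusion of [JY1, Theorem 1(iii)] holds, for generic data and for larger classes of solutions, on exactly the nontame families. The failure can also occur over every open set of parameters.

**Theorem C.** *For all $n\ge2$ and $d\ge1$ there is an open set $M\subset\mathbb C^n\times\mathbb R^d$ such that:*

1. *the projection $\pi:M\to\mathbb R^d$ is a smoothly trivial bundle, every fibre is biholomorphic to $\mathbb C^n$, and $M$ has a complete bundle-like metric;*
2. *for no nonempty open $V\subset\mathbb R^d$ is $\pi^{-1}(V)$ tame.*

*Hence a generic smooth closed $(0,1)$-form on $M$ has no distribution primitive and no log-integrable primitive over any nonempty open set of parameters.*

For $\mathbb R^d=\mathbb C$, the map $\pi$ is a holomorphic submersion. This gives the smoothly trivial nontame holomorphic family asked for by Forstnerič and Lárusson [FL, Problem 1.2(a)].

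To state the main tool, let $E$ be a *CR vector bundle*, that is, a smooth complex vector bundle with leafwise holomorphic transition matrices. Let $\mathcal A^s(U)$ be the Fréchet space of smooth $E$-valued $(0,s)$-forms on $U$, and let $Z^s(U)$ be the subspace of closed forms. The choice $E=\Lambda^{p,0}T^*\mathcal F$ gives $(p,s)$-forms.

**Theorem D.** *Let $(M,\mathcal F)$ be any smooth complex foliation with a $q$-convex exhaustion $\varphi$, and let $s\ge q$.*

1. *The map $\bar\partial:\mathcal A^{s-1}(M)\to Z^s(M)$ is onto.*
2. *For every $c$, the restriction $Z^{s-1}(M)\to Z^{s-1}(\{\varphi<c\})$ has dense image.*

This solves [JY1, Problem 1] affirmatively. The hypothesis there is that $\mathcal L\varphi$ has at least $\dim\ker\partial\varphi-q+1$ positive eigenvalues on $\ker\partial\varphi$. Under this hypothesis $\mathcal L\varphi+A|\partial\varphi|^2$ has at least $n-q+1$ positive eigenvalues for large $A$, uniformly on compact sets. So $\kappa\circ\varphi$ is a $q$-convex exhaustion if $\kappa'>0$ and $\kappa''/\kappa'$ is positive and grows fast enough.

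Throughout, $\mathcal O(U)$ denotes the smooth leafwise holomorphic functions on $U$. For compact $K$, convergence in $C^\infty(K)$ means uniform convergence on $K$ of all derivatives. A set is *saturated* if it is a union of leaves.

## 2. Proof of Theorem D

We combine the bump method of [AG] with large weights. Kohn [K] used large weights to obtain regularity, and Ohsawa and Sibony [OS] did so for transverse regularity. The compactness argument that normally completes the bump method is not available, because $\bar\partial$ is not elliptic transversally. Instead, the weights make one sweep of bumps a contraction.

A $q$-convex function is $s$-convex for $s\ge q$, and degrees above $n$ are trivial. So we assume $s=q\le n$. Put $M_c=\{\varphi<c\}$. Fix metrics and connections on $M$ and on the bundles. For $N\ge1$ and open $\Omega\Subset M$, set
$$\|f\|_{k,N,\Omega}^2=\sum_{j\le k}N^{-2j}\int_\Omega|\nabla^jf|^2e^{-N\varphi},$$
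where $\nabla$ includes the transverse directions. For fixed $N$ this is a norm defining the Sobolev space $W^k(\Omega)$. Multiplication by a fixed smooth form and passage to a fixed chart are bounded uniformly in $N$.

### 2.1. The local estimate

In a chart, let $\lambda(\psi)$ be the sum of the $q$ smallest eigenvalues of $(\partial^2\psi/\partial z_j\partial\bar z_k)$. We use Hörmander's estimate in the following form.

> **(H)** Let $D\subset\mathbb C^n$ be a bounded open set with a smooth exhaustion $\sigma$ such that $\lambda(\sigma)\ge0$. Let $\psi$ be smooth near $\overline D$, with $\lambda(\psi)\ge\gamma>0$. Then each closed $(0,q)$-form $g\in L^2(D,e^{-\psi})$ has a primitive of norm at most $\gamma^{-1/2}\|g\|$.

This follows from the Morrey–Kohn–Hörmander identity on regular sublevel sets of $\sigma$ and a weak limit; see [H1, §2.1] and [Ho]. The primitive of minimal norm depends linearly on $g$.

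Call a product of coordinate balls $P=B\times T$ *admissible* if it is relatively compact in an adapted chart on which $E$ is CR trivial, and $\lambda(\varphi)>0$ on $\overline P$. Every point has an admissible neighbourhood. Indeed, a linear change of $z$ makes the Levi form at the point diagonal, with $n-q+1$ entries equal to $1$ and the others of modulus less than $1/q$.

**Lemma 2.1.** *Let $P=B\times T$ be admissible and let $P'=B'\times T'\Subset P$ be concentric. Let $\rho\in C^\infty(M)$ satisfy $\lambda(\rho)>0$ on $\overline P$. For $a'<a$ put $\Omega=P\cap\{\rho<a\}$ and $\Omega'=P'\cap\{\rho<a'\}$. There are constants $N_0$ and $C_k$ such that for $N\ge N_0$, every $f\in Z^q(\Omega)$ has a smooth primitive $v$ on $\Omega'$ with*
$$\|v\|_{k,N,\Omega'}\le C_kN^{-1/2}\|f\|_{k,N,\Omega}\qquad\text{for all }k.$$

*Proof.* Choose $a'<a''<a$ and a ball $B''=\{|z|<r\}$ with $B'\Subset B''\Subset B$. For $\tau\in N^{-1}\mathbb Z^d$ let $I_\tau=\tau+(-1/N,1/N)^d$. Take a partition of unity $\beta_\tau(t)=\beta(N(t-\tau))$ subordinate to these cubes, with $\beta$ fixed. We consider only those $\tau$ for which $I_\tau$ meets $T'$, and put
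$$D_\tau=\{z\in B'':\rho(z,\tau)<a''\}.$$
For large $N$ we have $\overline{D_\tau\times I_\tau}\subset\Omega$. Also, $D_\tau$ contains the closed ball $\overline B(z,1/N)$ whenever $(z,t)\in\Omega'$ and $t\in I_\tau$.

The exhaustion $-\log(a''-\rho(\cdot,\tau))-\log(r^2-|z|^2)$ of $D_\tau$ has $\lambda>0$. By (H), there is a linear solution operator $R_\tau$ on the closed $(0,q)$-forms in $L^2(D_\tau,e^{-N\varphi(\cdot,\tau)})$, of norm at most $CN^{-1/2}$. For $t\in I_\tau$ set $v_\tau(\cdot,t)=R_\tau f(\cdot,t)$. This is a smooth $L^2$-valued function of $t$, and $\partial_t^\alpha v_\tau=R_\tau\partial_t^\alpha f$.

We now smooth in $z$. Cutting off the fundamental solution of the Laplacian and differentiating it gives $\Gamma_j\in L^1(\mathbb C^n)$ and $\theta\in C^\infty(\mathbb C^n)$, compactly supported in the unit ball, with
$$\sum_j\partial\Gamma_j/\partial\bar z_j=\delta_0-\theta.$$
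Put $\theta_N(z)=N^{2n}\theta(Nz)$ and
$$S_Nf=\sum_j N^{2n-1}\Gamma_j(N\,\cdot)*\iota_jf.$$
Here $\iota_j$ is contraction with $\partial/\partial\bar z_j$, and convolution is in $z$. Since $\bar\partial\iota_j+\iota_j\bar\partial=\partial/\partial\bar z_j$, we have $\bar\partial S_Nf=f-\theta_N*f$ on $\Omega'$. Therefore
$$v=S_Nf+\sum_\tau\beta_\tau\,(\theta_N*v_\tau)$$
is smooth on $\Omega'$ and satisfies $\bar\partial v=f$.

The weight $e^{-N\varphi}$ varies by a bounded factor on sets of diameter $O(1/N)$. The operator $S_N$ commutes with derivatives, and its kernels have $L^1$ norm $O(1/N)$. So $S_Nf$ satisfies the required estimate by Young's inequality.

In the sum, a normalized derivative $N^{-1}\partial_z$ or $N^{-1}\partial_{\bar z}$ falls on $\theta_N$ and leaves its $L^1$ norm bounded. A normalized derivative $N^{-1}\partial_t$ either falls on $\beta_\tau$, leaving it bounded, or passes through $R_\tau$ to $f$. Young's inequality, the bound on $R_\tau$ and the bounded overlap of the cubes give the estimate. ∎

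### 2.2. A contracting sweep

**Proposition 2.2.** *Let $b<c$ and $\ell\ge0$. For all sufficiently large $N$, each $f\in Z^q(M)$ has a primitive $u\in W^\ell(M_b)$ such that*
$$\|u\|_{k,N,M_b}\le\|f\|_{k,N,M_c}\qquad\text{for all }k\le\ell.$$

*Proof.* Choose admissible sets $P_1,\dots,P_m$, concentric sets $P_i'\Subset P_i$, and nonnegative $\eta_i,\chi_i\in C_c^\infty(P_i')$ such that
$$\sum\eta_i\ge1\ \text{ on }\{\varphi\le c\},\qquad \operatorname{supp}\eta_i\subset O_i:=\operatorname{int}\{\chi_i=1\}.$$
Fix $\varepsilon>0$ so small that the functions $\rho_i=\varphi-\varepsilon(\eta_1+\dots+\eta_i)$, $0\le i\le m$, have $\lambda(\rho_i)>0$ on every $\overline{P_j}$. Fix $\delta>0$ with $m\delta<\min(\varepsilon,c-b)$, and put
$$\Omega_i=\{\rho_i<c-i\delta\},\qquad\Omega_i^-=\{\rho_{i-1}<c-i\delta\}.$$
Then
$$\Omega_0=M_c\subset\Omega_m,\qquad M_b\subset\Omega_i^-\subset\Omega_{i-1}\cap\Omega_i,\qquad\Omega_i\subset\Omega_i^-\cup O_i.$$

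Start with $f_0\in Z^q(M_c)$ whose norms are all finite. Given $f_{i-1}\in Z^q(\Omega_{i-1})$, let $v_i$ be its primitive on $P_i'\cap\Omega_i^-$ from Lemma 2.1. On $\Omega_i^-$ define
$$f_i=f_{i-1}-\bar\partial(\chi_iv_i)=(1-\chi_i)f_{i-1}-\bar\partial\chi_i\wedge v_i.$$
This form vanishes on $O_i\cap\Omega_i^-$. So it extends by zero to an element of $Z^q(\Omega_i)$, with unchanged norms.

Write $f_i=g_i+r_i$, where $g_0=f_0$, $r_0=0$, and
$$g_i=(1-\chi_i)g_{i-1},\qquad r_i=(1-\chi_i)r_{i-1}-\bar\partial\chi_i\wedge v_i.$$
Both forms are extended by zero from $\Omega_i^-$ to $\Omega_i$. By induction, the norms of $f_i$ are at most $C_k\|f_0\|_{k,N,M_c}$, while those of $v_i$ and $r_i$ are at most $C_kN^{-1/2}\|f_0\|_{k,N,M_c}$.

Moreover, $g_i$ vanishes on $\Omega_i\cap(O_1\cup\dots\cup O_i)$. Hence $g_m=0$ on $M_c$. With $v=\sum\chi_iv_i$ and $f'=f_m|_{M_c}\in Z^q(M_c)$, we obtain
$$f_0=\bar\partial v+f'\ \text{ on }M_b,\qquad\|v\|_{k,N,M_b}+\|f'\|_{k,N,M_c}\le C_k'N^{-1/2}\|f_0\|_{k,N,M_c}.$$
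Take $N$ so large that $C_k'N^{-1/2}\le\frac12$ for all $k\le\ell$. Start with $f_0=f|_{M_c}$, repeat the construction with $f'$, and continue. The sum of the successive forms $v$ is the required $u$. ∎

### 2.3. Approximation and smooth solutions

**Lemma 2.3.** *Let $a<b\le c$ and $k<\ell$. Every closed $(0,q-1)$-form $h\in W^{k+1}(M_b)$ is a limit in $W^k(M_a)$ of closed forms belonging to $W^\ell(M_c)$.*

*Proof.* Choose $a<a'<b$ and $\chi\in C_c^\infty(M_b)$ with $\chi=1$ on $M_{a'}$. Then $\|\bar\partial(\chi h)\|_{k,N,M_b}\le Ce^{-Na'/2}$. Approximating $\chi h$ in $W^{k+1}$, choose smooth forms $w_N$ compactly supported in $M_b$ with
$$w_N\to\chi h\ \text{ in }W^{k+1},\qquad\|\bar\partial w_N\|_{k,N,M_b}\le(C+1)e^{-Na'/2}.$$
For large $N$, Proposition 2.2 with the levels $c<c+1$ gives $u_N\in W^\ell(M_c)$ such that $\bar\partial u_N=\bar\partial w_N$ and
$$\|u_N\|_{W^k(M_a)}\le N^ke^{Na/2}\|u_N\|_{k,N,M_c}\le(C+1)N^ke^{-N(a'-a)/2}\longrightarrow0.$$
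The forms $w_N-u_N$ are the required approximants. ∎

Now let $f\in Z^q(M)$, let $c_0<c_1<\cdots\to\infty$, let $\varepsilon>0$, and let $u_0\in W^{k+1}(M_{c_1})$ be a primitive of $f$. We construct primitives $u_j\in W^{k+j+1}(M_{c_{j+1}})$ with
$$\|u_{j+1}-u_j\|_{W^{k+j}(M_{c_j})}<2^{-j-1}\varepsilon.$$
Given $u_j$, Proposition 2.2 provides a primitive $u'\in W^{k+j+2}(M_{c_{j+2}})$. By Lemma 2.3, we can approximate $u_j-u'$ in $W^{k+j}(M_{c_j})$ by a closed form $h\in W^{k+j+2}(M_{c_{j+2}})$. Put $u_{j+1}=u'+h$.

The sequence converges in every local Sobolev norm. Its limit $u$ is a smooth primitive of $f$ on $M$, and $\|u-u_0\|_{W^k(M_{c_0})}<\varepsilon$. A starting form $u_0$ exists by Proposition 2.2, so part 1 of Theorem D follows. For part 2, take $f=0$, $u_0\in Z^{q-1}(M_c)$ and $c_0<c_1<c$, with $c_0$, $k$ and $\varepsilon$ arbitrary. ∎

## 3. Closed saturated sets

Partitions of unity that are constant on the leaves need not exist. The next lemma replaces them.

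**Lemma 3.1.** *Let $Y\subset M$ be closed and saturated, $W\supset Y$ open, $L$ compact, and $\varepsilon>0$. There is $\beta\in C_c^\infty(W)$ with $0\le\beta\le1$, $\beta=1$ near $Y\cap L$, and $|\partial\beta|+|\mathcal L\beta|<\varepsilon$ on $L$.*

*Proof.* Choose finitely many smooth $\chi_a\ge0$, compactly supported in product charts $B_a\times T_a$, such that $\chi=\sum\chi_a\le1$ and $\chi=1$ near $L$. In each chart $Y$ has the form $B_a\times F_a$, with $F_a$ closed in $T_a$.

Let $W'\supset Y$ be open. The projection of $\operatorname{supp}\chi_a\setminus W'$ to $T_a$ is compact and misses $F_a$. Choose a smooth $b_a:T_a\to[0,1]$ that vanishes near this projection and equals $1$ near $F_a$. Then $\beta_{W'}=\sum\chi_ab_a$ is compactly supported in $W'$ and equals $\chi$ near $Y$. Its leafwise derivatives are bounded independently of $W'$.

Put $W_1=W$, and let $W_{i+1}\subset W_i$ be an open neighbourhood of $Y$ on which $\beta_{W_i}=\chi$. Near a point $x\in L$, the function $\beta_{W_i}$ is constant unless $x\in W_i\setminus W_{i+1}$. This happens for at most one $i$. So $\beta=\frac1m\sum_{i=1}^m\beta_{W_i}$ works for large $m$. ∎

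**Lemma 3.2.** *Let $U$ be $q$-complete, let $Y\subset U$ be relatively closed and saturated in $U$, and let $C\subset U\setminus Y$ be compact. Then $U$ has a $q$-convex exhaustion that is negative on $C$ and positive on $Y$.*

*Proof.* Take a $q$-convex exhaustion $\varphi_0$ that is negative on $C$. Choose a smooth $\kappa:\mathbb R\to(0,\infty)$ with $\kappa'>0$, $\kappa''\ge0$, and $\kappa(x)=x$ for $x\ge1$. Apply Lemma 3.1 in $U$, with $W=U\setminus C$ and $L=\{\varphi_0\le1\}$, and set
$$\varphi=(1-\beta)\varphi_0+\beta\,\kappa(\varphi_0).$$
This function equals $\varphi_0$ off $L$ and has the required signs. On $L$,
$$\mathcal L\varphi\ge\big(1-\beta+\beta\kappa'(\varphi_0)\big)\mathcal L\varphi_0-O(\varepsilon).$$
The coefficient has a positive lower bound independent of $\beta$. So $\varphi$ is $q$-convex for small $\varepsilon$. ∎

Recall that a closed leaf is a properly embedded submanifold. Indeed, its plaques in a chart form a closed countable subset of the transversal. By Baire's theorem one of them is isolated, and by holonomy all of them are.

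**Lemma 3.3.** *Let $X$ be a closed $q$-complete leaf, $C\subset X$ compact, and $\Omega\supset X$ open. There is a $q$-complete open set $U$ with $C\subset U\Subset\Omega$.*

*Proof.* Take a $q$-convex exhaustion $\rho$ of $X$ that is negative on $C$, and extend it smoothly to $M$. Choose an open $G\Subset\Omega$ containing $X\cap\{\rho\le0\}$ such that $\rho$ is $q$-convex on $\overline G$. Fix $A>\max_{\overline G}|\rho|$.

Apply Lemma 3.1 with $Y=X$, $L=\overline G$ and $W=M\setminus(\partial G\cap\{\rho\le0\})$. For small $\varepsilon$, the function $\rho'=\rho+A(1-\beta)$ is $q$-convex on $\overline G$, positive on $\partial G$, and negative on $C$. Take $U=G\cap\{\rho'<0\}$, with the exhaustion $-1/\rho'$. ∎

Call a saturated set $Y$ *simple* if there is a continuous map $\tau:Y\to\mathbb R^d$ whose nonempty fibres are exactly the leaves in $Y$. The following induction principle rests on a Baire argument of the kind used for orbit spaces by Glimm [G].

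**Lemma 3.4.** *Suppose that all leaves are closed. Let $\mathcal P$ be a property of compact sets that holds for $\emptyset$. Assume that for every open saturated $\Omega$ and every relatively closed simple $Y\subset\Omega$,*
$$\text{all compact subsets of }\Omega\setminus Y\text{ have }\mathcal P\ \Longrightarrow\ \text{all compact subsets of }\Omega\text{ have }\mathcal P.$$
*Then all compact subsets of $M$ have $\mathcal P$.*

*Proof.* By Zorn's lemma there is a maximal open saturated set $\Omega_0$ all of whose compact subsets have $\mathcal P$. Suppose that $S=M\setminus\Omega_0$ is nonempty. In a chart $B\times T$ that meets $S$, write $S=B\times F$.

Let $F_k$ be the set of $t\in F$ such that no $t'\in T$ with $0<|t'-t|<1/k$ labels a plaque of the same leaf. The complement of $F_k$ in $F$ is open, by continuity of holonomy maps. Since the leaves are embedded, $F=\bigcup F_k$. By Baire's theorem, there are $k$ and an open ball $T'\subset T$ of diameter less than $1/k$ with $\emptyset\ne F\cap T'\subset F_k$.

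Let $Y$ be the union of the leaves in $S$ that meet $B\times T'$. It is open in $S$. Each of its leaves meets $B\times T'$ in exactly one plaque $B\times\{\tau\}$, and the resulting function $\tau$ on $Y$ is continuous by holonomy. So $Y$ is simple, and it is relatively closed in the open saturated set $\Omega_0\cup Y$. The hypothesis now contradicts the maximality of $\Omega_0$. ∎

## 4. Vanishing in higher degrees

Theorem A(1) is the case $q=1$ of the following result.

**Theorem 4.1.** *Suppose that all leaves are closed and $q$-complete, and let $E$ be a CR vector bundle. Then $\bar\partial\mathcal A^{s-1}(M)=Z^s(M)$ for $s>q$, and $\bar\partial\mathcal A^{q-1}(M)$ is dense in $Z^q(M)$.*

Call a compact set $K$ *good* if there is an open set $G$ with $K\subset G\Subset M$ such that:

* **(G1)** for $s>q$, each $f\in Z^s(G)$ equals $\bar\partial u$ near $K$ for some $u\in\mathcal A^{s-1}(M)$;
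* **(G2)** each $f\in Z^q(G)$ is the limit in $C^\infty(K)$ of forms $\bar\partial u_\nu$ with $u_\nu\in\mathcal A^{q-1}(M)$.

We say that $K$ *reduces to* $K'$ if goodness of $K'$ implies goodness of $K$.

**Lemma 4.2.** *Let $U\subset M$ be $q$-complete, and let $Y\subset U$ be relatively closed and saturated in $U$. Let $K\subset M$ be a compact set such that $K\cap Y$ is compact. Then $K$ reduces to a compact set $K'\subset(K\cup U)\setminus Y$.*

*Proof.* Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $K\cap Y$, and put $C=K\cap\operatorname{supp}d\chi$. Lemma 3.2 gives a $q$-convex exhaustion $\varphi$ of $U$ that is negative on $C$ and positive on $Y$. Set
$$W=\{\varphi<0\},\qquad K'=\big(K\cap\operatorname{supp}(1-\chi)\big)\cup\{\varphi\le0\}.$$
Suppose that $K'$ is good, with associated open set $G'$. Choose $c>0$ such that $U'=\{\varphi<c\}$ contains $\operatorname{supp}\chi$, and put $G=G'\cup U'$.

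Let $f\in Z^s(G)$ with $s\ge q$. By Theorem D, $f=\bar\partial w$ on $U'$. For any such $w$ and any $u\in\mathcal A^{s-1}(M)$,
$$\bar\partial\big(\chi w+(1-\chi)u\big)-f=(1-\chi)(\bar\partial u-f)+\bar\partial\chi\wedge(w-u).\tag{1}$$

Let $s>q$, and choose $u$ with $\bar\partial u=f$ near $K'$. On $W$ the form $w-u$ is closed and has degree at least $q$, so $w-u=\bar\partial v$ there by Theorem D. Replace $w$ by $w-\bar\partial(\eta v)$, where $\eta\in C_c^\infty(W)$ equals $1$ near $C$. Now $w=u$ near $C$, so the right side of (1) vanishes near $K$. This proves (G1).

Let $s=q$, and choose $u_\nu$ with $\bar\partial u_\nu\to f$ in $C^\infty(K')$. By Theorem D(1) and the open mapping theorem, $f-\bar\partial u_\nu=\bar\partial v_\nu$ on $W$, with $v_\nu\to0$ in $\mathcal A^{q-1}(W)$. The forms $u_\nu+v_\nu-w$ are closed on $W$. By Theorem D(2) we can approximate them by forms $h_\nu\in Z^{q-1}(U)$ so that $w+h_\nu-u_\nu\to0$ in $C^\infty(C)$. Applying (1) to $w+h_\nu$ and $u_\nu$ proves (G2). ∎

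**Proposition 4.3.** *Under the hypotheses of Theorem 4.1, every compact set is good.*

*Proof.* We use Lemma 3.4. Let $\Omega$ be open and saturated, let $Y\subset\Omega$ be relatively closed and simple, with map $\tau$, and let $K_0\subset\Omega$ be compact. It suffices to reduce $K_0$ to a compact subset of $\Omega\setminus Y$.

Each use of Lemma 4.2 can enlarge the compact set. We therefore choose $d+1$ covers in advance.

Suppose that a compact $K_j\subset\Omega$ is given, where $0\le j\le d$. For $t\in\tau(K_j\cap Y)$, Lemma 3.3 gives a $q$-complete $U_t\Subset\Omega$ containing $K_j\cap\tau^{-1}(t)$. The compact set $\tau((K_j\cap Y)\setminus U_t)$ misses $t$. So $U_t$ contains $K_j\cap\tau^{-1}(t')$ for all $t'$ near $t$.

By the Lebesgue number lemma, we obtain a finite family $\mathcal U_j$ of such sets and a number $\delta_j>0$ with the following property: every nonempty set $K_j\cap\tau^{-1}(A)$ with $\operatorname{diam}A<\delta_j$ lies in a member of $\mathcal U_j$. Put
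$$K_{j+1}=K_j\cup\bigcup_{U\in\mathcal U_j}\overline U.$$

Now take a cubical grid in $\mathbb R^d$ whose cubes have diameter less than $\min_{j\le d}\delta_j$. Let $Y^j$ be the preimage under $\tau$ of its $j$-skeleton. These sets are saturated and closed in $\Omega$, with $Y^{-1}=\emptyset$ and $Y^d=Y$.

*Claim. If $C\subset K_{j+1}$ is compact and $C\cap Y^j\subset K_j\setminus Y^{j-1}$, then $C$ reduces to a compact subset of $K_{j+1}\setminus Y^j$.*

We use induction on the finite number of open $j$-cells that meet $\tau(C\cap Y^j)$. If there are none, there is nothing to prove. Otherwise let $\sigma$ be one of them. The set
$$C_\sigma=C\cap\tau^{-1}(\sigma)=C\cap\tau^{-1}(\overline\sigma)$$
is compact and lies in some $U\in\mathcal U_j$. It misses the relatively closed saturated set $Y^j\setminus\tau^{-1}(\sigma)$. By Lemma 3.2, there is a $q$-complete $U'\subset U$ with
$$C_\sigma\subset U',\qquad U'\cap Y^j\subset\tau^{-1}(\sigma).$$
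Apply Lemma 4.2 to $U'$, the set $U'\cap Y^j$, and $C$. It reduces $C$ to a compact $C'\subset K_{j+1}$ with $C'\cap Y^j\subset(C\cap Y^j)\setminus C_\sigma$. This set satisfies the hypothesis of the claim and involves fewer cells. The claim follows.

In particular, every compact subset of $K_j\setminus Y^{j-1}$ reduces to a compact subset of $K_{j+1}\setminus Y^j$. Applying this for $j=0,\dots,d$ reduces $K_0$ to a compact subset of $\Omega\setminus Y$. ∎

*Proof of Theorem 4.1.* The density statement follows from (G2).

Choose a compact exhaustion $(K_j)$ of $M$ whose associated open sets satisfy $G_j\subset K_{j+1}$. Let $f\in Z^s(M)$ with $s>q$. By (G1) there are global forms $u_j$ with $\bar\partial u_j=f$ near $K_{j+1}$. Then $u_{j+1}-u_j\in Z^{s-1}(G_j)$. By (G1) or (G2), we can successively change $u_{j+1}$ by a global exact form so that $\|u_{j+1}-u_j\|_{C^j(K_j)}<2^{-j}$. The limit is a smooth primitive of $f$. ∎

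## 5. Hulls and exhaustions

From now on all leaves are closed and Stein, and $E$ is the trivial line bundle. We use three standard facts about a Stein manifold [H2, Chapter V]:

* A point outside the hull of a compact set is separated from that set by a smooth strictly psh function.
* Hulls have bases of Stein Runge neighbourhoods.
* Psh hulls and holomorphic hulls coincide.

**Lemma 5.1.** *For every compact $L\subset M$, some smooth function on $M$ is strictly psh at all points of $L$.*

*Proof.* Call a closed saturated set $Y$ *bad* if no smooth function on $M$ is strictly psh at all points of $Y\cap L$. By compactness, the intersection of a chain of bad sets is bad. So if $M$ is bad, there is a minimal bad set $Y$, and it is nonempty.

Suppose that $Y=Y_1\cup Y_2$ with proper closed saturated subsets $Y_i$. Fix a leafwise Hermitian metric $\omega$. By minimality there are smooth functions $\sigma_i$ and open sets $W_i\supset Y_i$ with $\mathcal L\sigma_i>\omega$ on $W_i\cap L$. With the cutoffs $\beta_i$ from Lemma 3.1,
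$$\mathcal L(\beta_1\sigma_1+\beta_2\sigma_2)\ge\big(\beta_1+\beta_2-O(\varepsilon)\big)\omega\quad\text{on }L.$$
For small $\varepsilon$ this is positive on $Y\cap L$, a contradiction.

Hence any two nonempty relatively open saturated subsets of $Y$ meet. It follows that the saturation of each nonempty relatively open subset of $Y$ is open and dense in $Y$. Baire's theorem, applied to a countable base, gives a leaf that is dense in $Y$. This leaf is closed, so it equals $Y$. But a closed Stein leaf is not bad. ∎

**Lemma 5.2.** *Let $K\subset L$ be compact and let $x\in L\setminus\widehat K$. There is a smooth function $\psi$ on $M$, strictly psh on $L$, with $\psi<0$ on $K$ and $\psi(x)>0$.*

*Proof.* On the leaf $X$ through $x$, take a smooth strictly psh $\rho$ with $\rho<0$ on $K\cap X$ and $\rho(x)>0$. Extend it smoothly to $M$. There is an open $W\supset X$ such that $\rho$ is strictly psh on $W\cap L$ and negative on $W\cap K$.

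Let $\sigma$ be given by Lemma 5.1, normalized so that $-\rho(x)<\sigma<0$ on $L$. Take $\psi=\beta\rho+\sigma$, where $\beta$ comes from Lemma 3.1 with $Y=X$ and $\varepsilon$ small. ∎

**Proof of (iii)⇒(iv) in Theorem A.** Choose a compact exhaustion with $K_0=K_1=\emptyset$ and $\widehat{K_j}\subset\operatorname{int}K_{j+1}$. Put $A_j=K_{j+2}\setminus\operatorname{int}K_{j+1}$. By Lemma 5.2, $A_j$ is covered by finitely many sets $\{\psi>0\}$, where each $\psi$ is negative on $K_j$ and strictly psh on $K_{j+2}$.

Let $\kappa$ be smooth and convex, with $\kappa=0$ on $(-\infty,0]$ and $\kappa'>0$ on $(0,\infty)$. Let $\Psi_j$ be the sum of the corresponding functions $\kappa\circ\psi$. Then $\Psi_j\ge0$ vanishes on $K_j$, is psh on $K_{j+2}$, and is positive and strictly psh on $A_j$.

Choose $c_j>0$ successively so that $\sum_{i\le j}c_i\Psi_i$ is strictly psh and at least $j$ on $A_j$. All later terms are nonnegative and psh on $A_j$. So the locally finite sum $\sum c_j\Psi_j$ is a strictly psh exhaustion. ∎

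**Proof of (ii)⇒(iii) in Theorem A.** Assume that all hulls are closed. For compact $K$ and open $G\Subset M$, the set
$$K_G=(K\setminus G)\cup(\widehat K\cap\partial G)$$
is compact. We have
$$\widehat K\setminus G\subset\widehat{K_G}.\tag{2}$$
This is Rossi's local maximum principle [R] on each leaf, and we recall the argument. Suppose that a point $x$ of a leaf $X$ violates (2). Take a smooth psh $\rho$ on $X$ that is negative on $K_G\cap X$ and positive at $x$. The function equal to $\max(\rho,0)$ on $X\setminus G$ and to $0$ on $X\cap G$ is psh near $\widehat K\cap X$, vanishes on $K\cap X$, and is positive at $x$. This contradicts the equality of psh and holomorphic hulls in a small Stein Runge neighbourhood of $\widehat K\cap X$.

We apply Lemma 3.4 to the property "$\widehat K$ is compact". Let $\Omega$, $Y$ and $\tau$ be as there, and let $K\subset\Omega$ be compact.

For $t\in\tau(K\cap Y)$, choose an open $G\Subset\Omega$ containing the compact set $\widehat K\cap\tau^{-1}(t)$. Then the compact set $\tau(K_G\cap Y)$ misses $t$. By (2), $\widehat K\cap\tau^{-1}(t')\subset G$ for all $t'$ near $t$.

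A finite union of such sets is an open $G\Subset\Omega$ containing $\widehat K\cap Y$. For this $G$ we have $K_G\subset\Omega\setminus Y$, so $\widehat{K_G}$ is compact by the inductive hypothesis. By (2), the closed set $\widehat K$ lies in $\overline G\cup\widehat{K_G}$. Hence it is compact. ∎

## 6. Nonsolvability

**Lemma 6.1.** *Let $K\subset L$ be compact and let $p\in L\setminus\widehat K$. There are an open set $U$, a function $g\in\mathcal O(U)$, and $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, such that $\chi=1$ near $p$, $|g(p)|>1$, and $|g|<1$ on*
$$C=(K\cap\operatorname{supp}\chi)\cup(L\cap\operatorname{supp}d\chi).$$
*In particular, $|\chi g^\nu|\le1$ on $K$, and $\bar\partial(\chi g^\nu)\to0$ in $C^\infty(L)$ as $\nu\to\infty$.*

*Proof.* Let $X$ be the leaf through $p$. By Lemma 3.3 there is a $1$-complete $U\Subset M$ containing $X\cap L$. Choose $\chi$ equal to $1$ near $X\cap L$. Then $C\cap X=K\cap X$, so $p\notin\widehat C$.

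Lemma 5.2 gives a function $\psi$ that is strictly psh on $\overline U$, negative on $C$, and positive at $p$. After adding a nonnegative psh exhaustion of $U$ that vanishes on $C$, we may assume that $\psi$ exhausts $U$.

Take a coordinate ball $B\Subset U\cap\{\psi>0\}$ centred at $p$, and $\eta\in C_c^\infty(B)$ equal to $1$ near $p$. The Levi forms of $\eta\log(|z|^2+|t|^2+\delta)$ are bounded below uniformly for $0<\delta<1$. Choosing first $\varepsilon$ and then $\delta$ small, we find that
$$\psi'=\psi+\varepsilon\eta\log(|z|^2+|t|^2+\delta)$$
is a strictly psh exhaustion of $U$ with $\psi'(p)<0$.

The set $W=\{\psi'<0\}$ contains $C\cup\{p\}$ and misses $\partial B$. So the function equal to $2$ on $W\cap B$ and to $0$ on $W\setminus B$ belongs to $\mathcal O(W)$. Approximate it on $C\cup\{p\}$ by $g\in\mathcal O(U)$, using Theorem D(2). ∎

The next lemma is a smooth-parameter form of Hamilton's stability theorem. We use the embedding and retraction argument of Greene and Krantz, as presented in [FS, §3].

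**Lemma 6.2.** *Suppose that the leaves are the fibres of a submersion $\pi:M\to T$. Let $D\Subset X=\pi^{-1}(t_0)$ be open. For a small ball $T'$ about $t_0$, the inclusion of $D$ extends to a smooth open embedding $D\times T'\to M$ over $T'$ that is holomorphic on the fibres.*

*Proof.* Use coordinates $t_1,\dots,t_d$ centred at $t_0$. Let $U$ be a $1$-complete neighbourhood of $\overline D$ lying over the coordinate patch. Each $U_j=U\cap\{t_{j+1}=\dots=t_d=0\}$ is a $1$-complete complex foliation.

Every $h\in\mathcal O(U_{j-1})$ extends to an element of $\mathcal O(U_j)$. Indeed, a smooth extension $\tilde h$ satisfies $\bar\partial\tilde h=t_jf$, with $f$ smooth and closed. Solve $\bar\partial u=f$ by Theorem D and take $\tilde h-t_ju$.

Embed $X$ as a closed complex submanifold of some $\mathbb C^m$, and let $r$ be a holomorphic retraction onto $X$ from a neighbourhood of it [DG]. Extend the embedding from $U_0$ to a map $e\in\mathcal O(U)^m$. The map $(r\circ e,\pi)$ is defined near $\overline D$, sends $x\in\overline D$ to $(x,t_0)$, and has invertible differential along $\overline D$. It is therefore a diffeomorphism near $\overline D$, and we take its inverse. ∎

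As in [JY1], the obstruction to solvability is the hull inequality on a nearby leaf.

**Proposition 6.3.** *Let $\Omega\subset M$ be open and saturated. Suppose that the hull of some compact $K\subset\Omega$ is not closed in $\Omega$. Then the set of $f\in Z^1(M)$ that have a smooth primitive on $\Omega$ is meagre. If the leaves are the fibres of a submersion, the same holds for distribution primitives and for log-integrable primitives.*

*Proof.* Take $p\in\Omega\setminus\widehat K$ in the closure of $\widehat K$. On the leaf through $p$ there is a smooth psh $\rho$ that is negative on the part of $K$ in that leaf and positive at $p$. Choose a compact neighbourhood $K^+\subset\Omega$ of $K$ that misses the closed set $\{\rho\ge0\}$. Then $p\notin\widehat{K^+}$. Fix a compact neighbourhood $Q\subset\Omega$ of $K^+\cup\{p\}$.

We treat the three classes of solutions in parallel. Say that $u$ has *size at most $m$* if, respectively,
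$$\sup_Q|u|\le m;\qquad|\langle u,\phi\rangle|\le m\|\phi\|_{C^m}\ \text{ whenever }\operatorname{supp}\phi\subset Q;\qquad\int_Q\log(1+|u|)\le m.$$
Let $\Sigma_m$ be the set of $f\in Z^1(M)$ that have a primitive on $\Omega$ of size at most $m$. It suffices to show that every $\Sigma_m$ is nowhere dense.

Suppose not. Since $\Sigma_m-\Sigma_m\subset\Sigma_{2m}$, some $\overline{\Sigma_m}$ contains a neighbourhood of $0$. We may take this neighbourhood to be defined by a $C^l$ seminorm on a compact set $L\supset Q$. Apply Lemma 6.1 to $K^+$, $L$ and $p$, and put $w_\nu=\chi g^\nu$. Then
$$|w_\nu|\le1\ \text{ on }K^+,\qquad\bar\partial w_\nu\in\overline{\Sigma_m}\ \text{ for large }\nu.$$
On some open neighbourhood $O\subset Q$ of $p$ we have $\chi=1$ and $|g|\ge\mu>1$. Fix $p'\in O\cap\widehat K$, and let $X$ be its leaf.

*Smooth primitives.* By the open mapping theorem on the Stein manifold $X$, we can choose $f\in\Sigma_m$ so close to $\bar\partial w_\nu$ that $f-\bar\partial w_\nu=\bar\partial v$ on $X$, with $|v|\le1$ on $Q\cap X$. Let $u$ be a primitive of $f$ of size at most $m$. Then $H=w_\nu+v-u$ is holomorphic on $X$, so
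$$\mu^\nu-1-m\le|H(p')|\le\sup_{K\cap X}|H|\le2+m.$$
This is false for large $\nu$.

*Setup for the other two classes.* Choose a Stein Runge open set $D\Subset X$ containing $\widehat K\cap X$. Then
$$|h(p')|\le\sup_{K\cap X}|h|\qquad\text{for all }h\in\mathcal O(D).\tag{3}$$
By Lemma 6.2, we identify a neighbourhood of $D$ in $\Omega$ with $D\times T'$, which is $1$-complete. Choose open sets $A,B\Subset D$ and a ball $T''\Subset T'$ such that
$$K\cap X\subset A,\qquad p'\in B,\qquad A\times T''\subset K^+,\qquad B\times T''\subset O.$$

By Theorem D and the open mapping theorem, for each large $\nu$ there is $f_\nu\in\Sigma_m$ such that $f_\nu-\bar\partial w_\nu=\bar\partial v_\nu$ on $D\times T'$, with $v_\nu$ smooth and $|v_\nu|\le1$ on $(A\cup B)\times T''$. Let $u_\nu$ be a primitive of $f_\nu$ of size at most $m$, and put
$$H_\nu=w_\nu+v_\nu-u_\nu.$$
Then $\bar\partial H_\nu=0$ on $D\times T'$. On $A\times T''$, $H_\nu$ differs from $-u_\nu$ by a function bounded by $2$. On $B\times T''$, the same is true of $H_\nu-g^\nu$. The constants $C$ below do not depend on $\nu$.

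*Log-integrable primitives.* For almost every $t$, the function $H_\nu(\cdot,t)$ has a holomorphic representative on $D$. The function $\log(1+|h|)$ is psh when $h$ is holomorphic. By (3) and the submean inequality, for almost every $t\in T''$,
$$\begin{aligned}\nu\log\mu&\le\log(1+|H_\nu(p',t)|)+\log\big(1+|(H_\nu-g^\nu)(p',t)|\big)\\&\le C\int_{A\times\{t\}}\log(1+|H_\nu|)+C\int_{B\times\{t\}}\log(1+|H_\nu-g^\nu|).\end{aligned}$$
The integral of the last line over $T''$ is bounded independently of $\nu$. This is a contradiction.

*Distribution primitives.* For $\theta\in C_c^\infty(T'')$, pairing $H_\nu$ with $\theta$ in the variable $t$ gives a holomorphic function $h$ on $D$. Near each point, the values of a holomorphic function are given by pairing it with translates of a fixed radial test function in local coordinates. So the size bound on $u_\nu$ gives
$$\sup_{K\cap X}|h|\le C\|\theta\|_{C^m},\qquad\Big|h(p')-\int g(p',t)^\nu\theta(t)\,dt\Big|\le C\|\theta\|_{C^m}.$$
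Together with (3), this yields
$$\Big|\int g(p',t)^\nu\theta(t)\,dt\Big|\le C\|\theta\|_{C^m}.$$
Fix $\theta_0\in C_c^\infty(T'')$ of integral $1$, and take $\theta=\theta_0\,g(p',\cdot)^{-\nu}$. We obtain $1\le C\nu^m\mu^{-\nu}$, which is false for large $\nu$. ∎

**End of the proof of Theorem A.** Proposition 6.3 gives (i)⇒(ii). Section 5 gives (ii)⇒(iii)⇒(iv). By Theorem D, (iv) implies $H^{p,1}_{\mathcal F}(M)=0$ for all $p$, and in particular (i).

Suppose that these conditions fail. Then $\mathcal B=\bar\partial C^\infty(M)$ is a proper dense subspace of $Z^1(M)$. If its codimension were at most countable, then $\mathcal B+F$ would be nonmeagre for some finite-dimensional subspace $F$. The open mapping theorem would give $\mathcal B+F=Z^1(M)$. But a continuous linear map of Fréchet spaces with finite-dimensional cokernel has closed range. This is a contradiction. ∎

**Proof of Theorem B.** The tame case follows from Theorem A.

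Let $(V_i)$ be a countable base of $T$. If $\pi^{-1}(V_i)$ is not tame, then by Theorem A it satisfies the hypothesis of Proposition 6.3. Let $\mathcal R$ be the complement of the union of the resulting countably many meagre sets.

Every compact subset of $\pi^{-1}(V)$ is a finite union of compact sets $K\cap\pi^{-1}(C_i)$, where $C_i$ is a compact subset of a basic set $V_i\subset V$. Its hull is the union of their hulls. So if $\pi^{-1}(V)$ is not tame, then $\pi^{-1}(V_i)$ is not tame for some $V_i\subset V$. No $f\in\mathcal R$ has a distribution primitive or a log-integrable primitive over this $V_i$, and hence none has one over $V$. ∎

## 7. Proof of Theorem C

By Wold's theorem [W], and by taking a product with $\mathbb C^{n-2}$, there is a biholomorphism $\Phi:\mathbb C^n\to\Omega\subset\mathbb C^n$ such that the polynomial hull of some compact $C\subset\Omega$ contains a point $a\notin\Omega$. After an affine change of the target, $\Phi(0)=0$ and $\Phi'(0)=I$.

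Let $(t_j)$ be a dense sequence of distinct points of $\mathbb R^d$. For numbers $r_j>0$ to be chosen, put
$$M_j=(\mathbb C^n\times\mathbb R^d)\setminus\bigcup_{i\le j}\big((\mathbb C^n\setminus r_i\Omega)\times\{t_i\}\big),\qquad M=\bigcap_jM_j.$$
The fibres of $M$ are $\mathbb C^n$ and the domains $r_j\Omega$. All of them are biholomorphic to $\mathbb C^n$.

**Smooth triviality.** We adapt the isotopy in [FS, proof of Theorem 4.1] and then iterate it. Write $B_r$ for the ball of radius $r$ about $0\in\mathbb C^n$.

A $C^1$-small modification of $\Phi$ near $0$ gives a diffeomorphism $\phi:\mathbb C^n\to\Omega$ that is the identity on some $B_\varepsilon$. The embeddings $\phi_s(z)=\phi(sz)/s$, with $\phi_0=\mathrm{id}$, form a smooth isotopy for $0\le s\le1$. Its velocity field $\xi$ is defined on the relatively open set
$$S=\{(s,\phi_s(z)):0\le s\le1,\ z\in\mathbb C^n\}\subset[0,1]\times\mathbb C^n,$$
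and $\xi=0$ on $[0,1]\times B_\varepsilon$.

Choose $\chi_t\in C_c^\infty(S)$, depending smoothly on $t\in\mathbb R^d\setminus\{0\}$ and with locally uniformly compact supports. Require that $\chi_t=0$ for $|t|\ge1$, and that $\chi_t=1$ on any given compact subset of $S$ once $|t|$ is small. Let $\Psi_t$ be the time-one map of $\chi_t\xi$, and put $\Psi_0=\phi$. Then:

* for $t\ne0$, $\Psi_t$ is a diffeomorphism of $\mathbb C^n$, and it is the identity for $|t|\ge1$;
* every $\Psi_t$ is the identity on $B_\varepsilon$;
* on each compact set, $\Psi_t=\phi$ for small $|t|$, so $\Psi_t(z)$ is smooth in $(z,t)$.

Choose $0<\delta_j\le1$ with $\delta_j\le|t_i-t_j|$ for $i<j$, and define
$$F_j(z,t)=\big(r_j\Psi_{(t-t_j)/\delta_j}(z/r_j),\,t\big).$$
This map takes $M_{j-1}$ diffeomorphically onto $M_j$, and it is the identity on $B_{\varepsilon r_j}\times\mathbb R^d$. Put $G_0=\mathrm{id}$ and $G_j=F_j\circ G_{j-1}$. Since $G_{j-1}$ is the identity for large $|t|$, we can choose $r_j$ inductively so large that
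$$(\overline{B_j}\times\mathbb R^d)\cup G_{j-1}(\overline{B_j}\times\mathbb R^d)\subset B_{\varepsilon r_j}\times\mathbb R^d.$$

The maps $G_j$ then stabilize on each set $B_k\times\mathbb R^d$. Their limit $G$ is a fibre-preserving injective local diffeomorphism with image in $M$. A point of $M\cap(B_j\times\mathbb R^d)$ lies in the image of $G_j$ and is fixed by all later $F_i$, so $G$ maps onto $M$. Thus $M$ is open and $G$ trivializes $\pi$.

In this trivialization, let $J_t$ be the complex structure of the fibre over $t$, and let $g_0$ be the Euclidean metric of $\mathbb R^{2n}$. As in [JY1], the metric
$$g_0+g_0(J_t\,\cdot,J_t\,\cdot)+|dt|^2$$
is bundle-like and Hermitian on the leaves. It dominates the Euclidean metric, so it is complete.

**Failure of tameness.** Let $V\subset\mathbb R^d$ be open and nonempty. Choose $t_j\in V$ and a closed ball $I\subset V$ centred at $t_j$, so small that $K=r_jC\times I\subset M$. If $t\in I$ is none of the points $t_i$, then the fibre over $t$ is $\mathbb C^n$, so $(r_ja,t)\in\widehat K$. As such $t$ tend to $t_j$, these points tend to $(r_ja,t_j)\notin M$. Hence $\pi^{-1}(V)$ is not tame.

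The last assertion of Theorem C now follows from Theorem B. ∎
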